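\documentclass[journal,twocolumn,10pt,twoside]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Cot}{C_{\mathrm{OT}}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}
\title{Oblivious Transfer Capacity of Noisy Erasure Channels with Erasure Probability Below One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the oblivious transfer (OT) capacity, against passive adversaries, of a noisy symmetric channel whose outputs are erased with probability $p$. Ahlswede and Csisz\'ar showed that it equals the Shannon capacity when $p\geq\frac12$. The case $p<\frac12$ has remained open, even for the binary symmetric erasure channel. We prove that the equality continues to hold below one half. For the binary symmetric erasure channel with crossover probability $q$, the OT capacity is $(1-p)(1-H_b(q))$ for all $p\geq p_0(q)$. The threshold $p_0(q)$ is explicit, is smaller than $\frac12$ for every $q\in(0,\frac12)$, and tends to $\frac14$ as $q\to\frac12$. As $q\to0$, the length of the new interval is optimal up to a constant factor. The same phenomenon occurs for every symmetric binary-input channel that is not noiseless, and for additive noise of full support on any finite abelian group. The protocol turns disagreements between noisy observations into additional erasures at no cost in rate. For $p<p_0(q)$ we improve the known lower bounds but do not determine the capacity.
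\end{abstract}

\section{Introduction}

In oblivious transfer (OT)~\cite{Rabin,EGL}, a sender holds two strings and a receiver obtains the one of his choice. The sender must not learn the choice, and the receiver must not learn the other string. OT suffices for general secure computation~\cite{Kilian}, and it can be realized with unconditional security over a noisy channel~\cite{CK}. Nascimento and Winter~\cite{NW} introduced the OT capacity, the largest string length per channel use. Ahlswede and Csisz\'ar~\cite{AC} proved that it is at most the Shannon capacity, and Rao and Prabhakaran~\cite{RP} refined this bound.

The main class for which the OT capacity is known consists of the generalized erasure channels with erasure probability $p\geq\frac12$~\cite{AC,Pinto}. Such a channel either erases its input or passes it through a fixed channel $W_0$. The receiver names two sets of positions, one unerased and one erased, and the sender derives a key from each. Every useful position thus needs one erased position as a decoy. For $p\geq\frac12$ there are enough decoys, and the Shannon capacity is attained. For $p<\frac12$, a fraction $1-2p$ of the positions is left over. The capacity in this regime was left open in~\cite{AC}, and the question is raised again by Dowsley and Nascimento~\cite{DN}.

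The basic instance is the binary symmetric erasure channel (BSEC). Suda, Watanabe, and Yamaguchi~\cite{SWY} improved the lower bound for it by emulating erasures on the leftover positions, with parities disclosed by the sender. They attain the capacity of one special four-input channel in this way, but report a gap between their bound and the upper bound for the BSEC. Better protocols for the binary symmetric channel, which can be run on the leftover positions, were given by Suda and Watanabe~\cite{SW} and by Koyama and Watanabe~\cite{KW}. Each of these protocols discloses information that a key could have used, and falls short of the Shannon capacity. We know of no published exact value for a BSEC with crossover probability $0<q<\frac12$ and erasure probability $0<p<\frac12$.

This paper shows that no position has to be left over, provided $p$ is not too small. We obtain the following results.
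\begin{itemize}
\item We prove a coding theorem for additive-noise channels with erasures (Theorem~\ref{thm:main}). It shows that $1-2\xi$ erased positions per unerased position suffice to attain the Shannon capacity. Here $\xi$ is the rate at which comparisons of noise symbols can produce blocks of exactly uniform noise.
\item We bound $\xi$ from below for symmetric binary-input channels (Theorem~\ref{thm:binary}). This gives the exact OT capacity of the BSEC for all $p\geq p_0(q)$, with $p_0(q)<\frac12$ for every $0<q<\frac12$ (Corollary~\ref{cor:bsec}). The gain over $\frac12$ has the right order as $q\to0$ (Proposition~\ref{prop:necessary}). For smaller $p$ we obtain an improved lower bound (Corollary~\ref{cor:below}).
\item We obtain the exact OT capacity on an interval of erasure probabilities below $\frac12$ for additive noise of full support on any finite abelian group (Theorem~\ref{thm:group}).
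\end{itemize}

Two ingredients come from earlier work. The first is that two disagreeing observations of a bit amount to an erasure. This is used for OT in~\cite{AC}, and recursively in~\cite{SWY}; the same recursion is known from unbiased coin tossing~\cite{vN,HS}. The second is that the receiver can answer with simulated noise for the string he has not chosen~\cite{SW}. Our new step is to run the simulation \emph{before} the decoy positions are chosen. The receiver then knows where simulated erasures will occur, and he hides unerased positions there.

Section~\ref{sec:model} sets up the problem and defines $\xi$. Section~\ref{sec:main} states the coding theorem. Sections~\ref{sec:binary} and~\ref{sec:group} apply it to binary and to larger alphabets. Section~\ref{sec:conclusion} describes what remains open, and the appendices contain the longer proofs.

Notation: Logarithms are to base two, and $H_b$ is the binary entropy function. We write $[1:n]=\{1,\ldots,n\}$, $\bar q=1-q$, and $\bar B=1-B$ for a bit $B$. Total variation distance is denoted by $\dtv$. A random function with $\ell$-bit outputs is a \emph{universal hash} if any two distinct inputs collide with probability at most $2^{-\ell}$.

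\section{Problem Formulation}\label{sec:model}

\subsection{System Model}

Let $G$ be a finite abelian group of order $m\geq2$. Let $(Z,V)$ have distribution $P_{ZV}$ on $G\times\mathcal V$, where $\mathcal V$ is finite. The channel $W_0$ maps $X\in G$ to $(X+Z,V)$, with $(Z,V)$ independent of $X$. We call $Z$ the noise and $V$ the state. The channel $W_p$ outputs an erasure symbol with probability $p$, independently of everything else, and otherwise acts as $W_0$. Its Shannon capacity is $(1-p)C_0$, where
\begin{align}
C_0=\log m-H(Z|V).
\end{align}
For $G=\mathbb Z_2$, this model covers all binary-input output-symmetric discrete memoryless channels, since these are mixtures of binary symmetric channels with a known state. The BSEC is the case of constant $V$ and $\mathbb P\{Z=1\}=q$.

Alice holds independent uniform strings $K_0,K_1\in\{0,1\}^\ell$, and Bob holds an independent uniform bit $B$. Alice may use $W_p$ $n$ times. Both parties have private randomness and may exchange any number of noiseless messages. They are passive, that is, they follow the protocol. The views $\mathsf V_A$ and $\mathsf V_B$ contain the respective party's inputs, randomness, channel symbols, and all messages. At the end, Bob outputs $\hat K$.

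\subsection{Oblivious Transfer Capacity}

\begin{definition}
A rate $R$ is achievable if there are protocols with $\liminf_{n}\ell/n\geq R$ such that, as $n\to\infty$,
\begin{align}
&\mathbb P\{\hat K\neq K_B\}\to0,\label{eq:correct}\\
&\dtv(P_{B\mathsf V_A},P_BP_{\mathsf V_A})\to0,\label{eq:bob}\\
&\dtv(P_{K_{\bar B}\mathsf V_B},P_{K_{\bar B}}P_{\mathsf V_B})\to0.\label{eq:alice}
\end{align}
The supremum of achievable rates is the OT capacity $\Cot$.
\end{definition}

We use the following converse results for a discrete memoryless channel $W$ with input $X$ and output $Y$:
\begin{align}
\Cot(W)&\leq\max_{P_X}\min_{Q\leftrightarrow X\leftrightarrow Y}\{I(X;Q|Y)+I(X;Y|Q)\}\label{eq:RP}\\
&\leq\max_{P_X}I(X;Y).\label{eq:AC}
\end{align}
The first is \cite[Theorem 1]{RP}. The bound by the Shannon capacity is from \cite[Theorem 1]{AC}.

\subsection{Merging Rules}

Consider $k$ \emph{items} $1,\ldots,k$ carrying independent copies $(Z_i,V_i)$ of $(Z,V)$. Initially each item is a block by itself. A \emph{merging rule} is a deterministic procedure that is first told $V_1,\ldots,V_k$. In each round it either stops, or queries two items $i,i'$ in different blocks. In the latter case it is told $Z_i-Z_{i'}$, and the two blocks are merged. The states and the answers form its \emph{history}. The smallest item of a block is its \emph{leader}.

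\begin{proposition}\label{prop:posterior}
Fix a history of positive probability, with states $v_1,\ldots,v_k$. For a block $\mathcal B$, let $U_{\mathcal B}$ be the noise of its leader. The history determines offsets $d_i$ such that $Z_i=U_{\mathcal B}+d_i$ for $i\in\mathcal B$. Given the history, the variables $U_{\mathcal B}$ are independent, and
\begin{align}
\mathbb P\{U_{\mathcal B}=u\mid\text{history}\}\propto\prod_{i\in\mathcal B}P_{Z|V}(u+d_i|v_i).\label{eq:posterior}
\end{align}
\end{proposition}
\begin{IEEEproof}
The rule is deterministic, so the history determines which queries were made. The queries inside each block form a spanning tree of that block. Hence the history occurs exactly when the states take the given values and each block has the given offsets. This event is an intersection of events that involve one block each.
\end{IEEEproof}

A final block is \emph{void} if \eqref{eq:posterior} is the uniform distribution on $G$. Whether a block is void depends only on the history.

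\begin{definition}\label{def:xi}
Designate the items $1,\ldots,a$ as \emph{heads}, and let $s$ be the expected number of void blocks that contain an item other than a head. The rule, together with $(k,a)$, is \emph{admissible} if $s>a$ or $a=0$. Let $\xi(W_0)$ be the supremum of $a/k$ over all admissible rules.
\end{definition}

Since $s\leq k-a$, an admissible rule has $2a<k$. Thus $0\leq\xi(W_0)\leq\frac12$.

\section{A Coding Theorem}\label{sec:main}

Our main result converts any admissible rule into a protocol that uses fewer erasures.

\begin{theorem}\label{thm:main}
Let $0\leq x<\frac12$ satisfy $x\leq\xi(W_0)$. For $p\in[0,1]$,
\begin{align}
\Cot(W_p)\geq\min\left\{1-p,\frac{p}{1-2x}\right\}C_0.\label{eq:main}
\end{align}
In particular,
\begin{align}
\Cot(W_p)=(1-p)C_0\quad\text{whenever}\quad p\geq\frac{1-2x}{2-2x}.\label{eq:exact}
\end{align}
\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:main} proves \eqref{eq:main}. Combining it with \eqref{eq:AC} gives \eqref{eq:exact}.
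\end{IEEEproof}

The idea is easiest to see for the BSEC. Bob names pairs of positions for each of the two strings. For string $B$ the positions are unerased. Alice sends only a short hash of the parities of the pairs, so the parities remain available as key material. Bob decodes them and reports which pairs disagree with his observations. For string $\bar B$ he reports simulated outcomes.

A pair that disagrees is void. Bob knows its parity, but each of its two bits is uniform to him. One of its positions can therefore serve as a decoy for string $\bar B$. To keep $B$ secret, one position of each \emph{simulated} void pair must likewise be passed to string $B$. Bob knows the simulation in advance, so he has placed an unerased position there. The parity of that pair is still hidden from him, because its other bit is unknown to him.

Each void pair thus saves erasures twice. A real one supplies a decoy, and a simulated one holds a useful position in place of an erased one. This explains the factor $1-2x$. The positions that are passed on become the heads of the next stage, where they help to create further void blocks.

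\begin{remark}
With $x=0$, Theorem~\ref{thm:main} gives the rate $\min\{p,1-p\}C_0$ of~\cite{AC}. The protocol uses independent uniform inputs, and all discussion takes place after the transmissions. The theorem therefore also holds in the corresponding source model.
\end{remark}

\section{Binary-Input Channels}\label{sec:binary}

Throughout this section $G=\mathbb Z_2$ and $q_v=P_{Z|V}(1|v)$. For $q\in[0,1]$, define
\begin{align}
x(q)=\sum_{j=0}^\infty\frac{2^{-j}(q\bar q)^{2^j}}{\prod_{i=0}^j\big(q^{2^i}+\bar q^{\,2^i}\big)}.\label{eq:xq}
\end{align}
The first term is $q\bar q$, and the $j$-th term is at most $2^{-j-1}$. The function $x$ is continuous, with $x(q)=q+O(q^2)$ as $q\to0$ and $x(\frac12)=\frac13$.

\begin{theorem}\label{thm:binary}
Let $x=\mathbb E[x(q_V)]$. Then $x<\frac12$ and $\xi(W_0)\geq x$. Consequently,
\begin{align}
\Cot(W_p)=(1-p)\big(1-\mathbb E[H_b(q_V)]\big)
\end{align}
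for all $p\geq(1-2x)/(2-2x)$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:binary}. The rule repeatedly compares two blocks that have the same size, the same state, and constant noise. A disagreement produces a void block.
\end{IEEEproof}

\begin{remark}
We have $x>0$ unless $W_0$ is noiseless. For a noiseless $W_0$, the OT capacity is $\min\{p,1-p\}$~\cite{AC}. Among symmetric binary-input channels, the threshold $\frac12$ is therefore sharp for the noiseless channel and for no other.
\end{remark}

\begin{corollary}\label{cor:bsec}
For $0<q<\frac12$, let
\begin{align}
p_0(q)=\frac{1-2x(q)}{2-2x(q)}<\frac12.
\end{align}
The BSEC with crossover probability $q$ and erasure probability $p\geq p_0(q)$ has OT capacity $(1-p)(1-H_b(q))$.
\end{corollary}
\begin{IEEEproof}
Apply Theorem~\ref{thm:binary} with a constant state.
\end{IEEEproof}

Table~\ref{tab:p0} lists some values. Keeping only the first term of \eqref{eq:xq} gives the simpler sufficient condition
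\begin{align}
p\geq\frac{1+(1-2q)^2}{3+(1-2q)^2}.
\end{align}

\begin{table}[t]
\centering
\caption{The threshold $p_0(q)$, rounded up.}
\label{tab:p0}
\begin{tabular}{@{}lcccccc@{}}
\toprule
$q$ & $0.05$ & $0.1$ & $0.2$ & $0.3$ & $0.4$ & $\to0.5$\\
\midrule
$p_0(q)$ & $0.475$ & $0.448$ & $0.391$ & $0.333$ & $0.279$ & $\to0.25$\\
\bottomrule
\end{tabular}
\end{table}

Let $p^*(q)$ be the infimum of the erasure probabilities at which the OT capacity of the BSEC equals its Shannon capacity. The next result determines the order of $\frac12-p^*(q)$ at low noise.

\begin{proposition}\label{prop:necessary}
For $0<q<\frac12$,
\begin{align}
1-\frac{1}{2(1-2q)^2}\leq p^*(q)\leq p_0(q).
\end{align}
Hence, as $q\to0$,
\begin{align}
\frac q2+O(q^2)\leq\frac12-p^*(q)\leq2q+O(q^2).
\end{align}
\end{proposition}
\begin{IEEEproof}
The upper bound on $p^*(q)$ is Corollary~\ref{cor:bsec}. For the lower bound, suppose that $p<1$ and that the two capacities agree. The objective in \eqref{eq:RP} equals
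\begin{align}
I(X;Y)+I(Q;X)-2I(Q;Y).
\end{align}
A constant $Q$ shows that the maximizing input must achieve the Shannon capacity, so it is uniform. For this input we must then have $I(Q;X)\geq2I(Q;Y)$ for every $Q$. Let $Q$ be obtained by flipping $X$ with probability $(1-\epsilon)/2$. As $\epsilon\to0$, the ratio $I(Q;Y)/I(Q;X)$ tends to $(1-p)(1-2q)^2$, which must therefore be at most $\frac12$.
\end{IEEEproof}

Below the threshold, our protocol can be combined with any protocol for the binary symmetric channel.

\begin{corollary}\label{cor:below}
Let $0<q<\frac12$, $p_0=p_0(q)$, and $0<p<p_0$. Suppose that rate $L$ is achievable over the binary symmetric channel with independent uniform inputs and discussion after the transmissions. Then the OT capacity of the BSEC is at least
\begin{align}
\frac{p}{p_0}(1-p_0)C_0+\left(1-\frac p{p_0}\right)L.\label{eq:below}
\end{align}
\end{corollary}
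\begin{IEEEproof}
Bob marks each unerased position independently with probability $(1-p/p_0)/(1-p)$ and announces the marked set. This set is independent of the inputs and of $B$. The marked positions form a binary symmetric channel and have asymptotic density $1-p/p_0$. The other positions form a BSEC with erasure probability $p_0$. Run the two protocols on these two sets, with the same $B$ and independent strings and randomness. The two runs are independent given $B$, so \eqref{eq:correct}--\eqref{eq:alice} hold for the concatenated strings.
\end{IEEEproof}

\begin{remark}
Using one decoy per useful position, and a protocol of rate $L$ on the leftover positions, gives $pC_0+(1-2p)L$. The bound of~\cite{SWY} has this form, and by \cite[Corollary 1]{KW} one may also take $L=H_b(2q\bar q)-H_b(q)$. The bound \eqref{eq:below} is larger by $p(1/p_0-2)(C_0-L)$, which is positive whenever $L<C_0$.
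\end{remark}

\section{Larger Alphabets}\label{sec:group}

On a general group, a block is void if its noise symbols run through all the group elements.

\begin{theorem}\label{thm:group}
Let
\begin{align}
x=(m-1)!\;\mathbb E\left[\prod_{z\in G}P_{Z|V}(z|V)\right].
\end{align}
Then $x<\frac12$ and $\xi(W_0)\geq x$. Consequently, $\Cot(W_p)=(1-p)C_0$ for all $p\geq(1-2x)/(2-2x)$. This threshold is below $\frac12$ whenever the noise has full support in some state of positive probability.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:group}.
\end{IEEEproof}

\begin{remark}
Theorem~\ref{thm:group} applies to every $m$-ary symmetric channel with error probability in $(0,1)$. For $m=2$ it recovers the first term of \eqref{eq:xq}.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have determined the OT capacity of noisy symmetric erasure channels on an explicit range of erasure probabilities below one half. On this range it equals the Shannon capacity, because the noise of the channel supplies the missing erasures. The capacity for $p<p_0(q)$ and the exact threshold $p^*(q)$ remain open. Our proof uses the group symmetry to make Bob's reports independent of Alice's inputs, so it does not cover asymmetric channels. It also treats only passive parties, and we do not know whether the malicious security obtained in~\cite{Pinto,DN} extends to these rates.

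\appendices

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

The cases $p\in\{0,1\}$ and $C_0=0$ are trivial, so assume $0<p<1$ and $C_0>0$. Fix an admissible rule with parameters $(k,a)$, an integer $T\geq2$, and a small $\delta>0$. Put
\begin{align}
n_1=TkJ,\qquad n_0=\big(Tk-2(T-1)a\big)J,
\end{align}
where $J$ is the largest integer such that
\begin{align}
n_1\leq(1-\delta)(1-p)n,\qquad n_0\leq(1-\delta)pn.\label{eq:J}
\end{align}
Then $J$ grows linearly with $n$.

\subsection{Entropy of a Run of the Rule}

Pad the rule with empty rounds so that it has exactly $k-1$ rounds. Let $\Gamma_r$ be the history after $r$ rounds, so that $\Gamma_0=V^k$. For $w\in G^k$, define maps $f_1,\ldots,f_k$ as follows.
\begin{itemize}
\item For $r<k$, let $f_r(\Gamma_{r-1},w)=w_i-w_{i'}$ if round $r$ queries $(i,i')$, and let it be $0$ if the round is empty.
\item Let $f_k(\Gamma_{k-1},w)\in G^k$ agree with $w$ at the leaders of the non-void blocks and vanish elsewhere.
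\end{itemize}
Each map is additive in $w$. Write $A_r=f_r(\Gamma_{r-1},Z^k)$, so that $\Gamma_r=(\Gamma_{r-1},A_r)$ for $r<k$.

Let $\nu$ be the expected number of void blocks. By Proposition~\ref{prop:posterior}, given $(\Gamma_{k-1},A_k)$, the vector $Z^k$ is equivalent to one independent uniform symbol for each void block. Therefore
\begin{align}
\sum_{r=1}^kH(A_r|\Gamma_{r-1})&=H(Z^k|V^k)-H(Z^k|\Gamma_{k-1},A_k)\nonumber\\
&=kH(Z|V)-\nu\log m.\label{eq:entropy}
\end{align}
Set
\begin{align}
\kappa_r&=\lceil J(H(A_r|\Gamma_{r-1})+\delta)\rceil,\qquad\kappa=T\sum_{r=1}^k\kappa_r,\\
\ell&=\lfloor TJ(k-\nu-\delta)\log m-\kappa-\delta J\rfloor.\label{eq:ell}
\end{align}

\subsection{The Layout}

The protocol uses \emph{cells} indexed by a side $b\in\{0,1\}$, a stage $t\in[1:T]$, and $j\in[1:J]$. Each cell has $k$ items, of which the first $a$ are heads. All lists of cells, blocks, and items are ordered lexicographically.

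Suppose that each cell is given a complete history of the rule. For each $b$ and each $t<T$, list the void blocks of side $b$ and stage $t$ that contain a non-head item. Call the histories \emph{sufficient} if each of these lists has at least $aJ$ entries. In that case, \emph{open} the first $aJ$ blocks of each list. The largest item of an opened block is its \emph{slot}. A slot is never a head, and no block of stage $T$ is opened.

For $u\in[1:aJ]$, glue the $u$-th slot of side $b$ and stage $t$ to the $u$-th head of side $1-b$ and stage $t+1$. A \emph{site} is either a glued pair or an unglued item. Each side has $TkJ$ items, of which $2(T-1)aJ$ are glued. Hence, for either $b$, exactly $n_1$ sites contain an item of side $b$ and exactly $n_0$ sites do not. The protocol will assign distinct channel positions to the sites. We call this assignment the \emph{placement}.

\subsection{The Protocol}

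\begin{enumerate}
\item Alice sends independent uniform symbols $X_1,\ldots,X_n$. Write an unerased output as $(\tilde Y_i,V_i)$, with $\tilde Y_i=X_i+Z_i$.

\item Bob privately draws two uniformly random ordered lists, one of $n_1$ distinct unerased positions and one of $n_0$ distinct erased positions. He assigns the first list, in order, to the items of side $B$. For each cell of side $\bar B$, he draws $k$ independent pairs from $P_{ZV}$ and runs the rule on them. These are the \emph{simulated} histories.

\item For $t=1,\ldots,T$, the parties do the following.
\begin{enumerate}
\item Bob announces the positions of all items of stage $t$, on both sides. On side $\bar B$, a glued item takes the position of its partner, and each other item takes the next entry of the second list. He also announces $\Gamma_0$ for each cell of the stage. He reports the true states on side $B$ and the simulated states on side $\bar B$.

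\item For $r=1,\ldots,k$ and each side $b$, Alice evaluates $f_r(\Gamma_{r-1},\cdot)$ on the inputs of each of the $J$ cells, using the announced histories. Let $S_{b,t,r}$ be the resulting vector. She draws a fresh universal hash with $\kappa_r$ output bits, and sends it together with its value at $S_{b,t,r}$. Bob decodes $S_{B,t,r}$ as described below, and thereby obtains $A_r$ for each cell of side $B$. If $r<k$, he announces these values for side $B$ and the simulated values for side $\bar B$.
\end{enumerate}

\item Let $S_b$ be the collection of all $S_{b,t,r}$. Alice draws a universal hash $F$ with $\ell$ output bits. She sends $F$, $K_0\oplus F(S_0)$, and $K_1\oplus F(S_1)$. Bob recovers $K_B$ from his estimate of $S_B$.
\end{enumerate}
Bob aborts if he cannot draw the lists, if he finds that the histories are not sufficient, or if decoding fails.

Bob has the information needed for step 3(a). The slots of side $\bar B$ in stage $t$ are determined by his simulation. Their partners are heads of side $B$, whose positions were fixed in step 2. The partners of the heads of side $\bar B$ are determined by the histories of side $B$ in stage $t-1$, which he has already decoded.

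The decoder in step 3(b) is the usual Slepian--Wolf decoder~\cite{SlW}. Bob evaluates $f_r$ on the symbols $\tilde Y_i$ of the $J$ cells of side $B$. By additivity, the result is $\tilde S=S_{B,t,r}+\boldsymbol A$, where $\boldsymbol A$ lists the values of $A_r$ in these cells. He looks for a unique vector $\boldsymbol\alpha$ such that $\tilde S-\boldsymbol\alpha$ has the received hash value and
\begin{align}
\prod_{j=1}^JP_{A_r|\Gamma_{r-1}}(\alpha_j|\gamma_j)\geq2^{-J(H(A_r|\Gamma_{r-1})+\delta/2)},\label{eq:typical}
\end{align}
where $\gamma_j$ is the current history of cell $j$.

\subsection{The Ideal Run and Correctness}

In the \emph{ideal run}, Bob is given the true vector $\boldsymbol A$ in place of the decoder output. Suppose that his two lists exist. Given $B$, $X^n$, the erasure pattern, and the lists, the pairs $(Z_i,V_i)$ on the first list are independent with law $P_{ZV}$. So are the simulated pairs. The $2TJ$ cells therefore carry independent and identically distributed runs of the rule, independent of $B$, $X^n$, the erasure pattern, and the lists.

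Let $\mathcal E$ be the event that the lists exist, the histories are sufficient, and each side has at most $TJ(\nu+\delta)$ void blocks. By \eqref{eq:J}, admissibility, and the law of large numbers, $\mathbb P(\mathcal E)\to1$. The event $\mathcal E$ is independent of $B$, $X^n$, and Alice's strings and randomness.

Now apply the decoder at any one of the $Tk$ rounds of the ideal run. By the law of large numbers, the true $\boldsymbol A$ satisfies \eqref{eq:typical} with probability tending to one. At most $2^{J(H(A_r|\Gamma_{r-1})+\delta/2)}$ vectors satisfy \eqref{eq:typical}. The hash is independent of these vectors, of $\boldsymbol A$, and of $\tilde S$. A wrong vector thus has the received hash value with probability at most $2^{-J\delta/2}$.

The real and ideal runs coincide up to the first decoding error. It follows that, with probability tending to one, $\mathcal E$ occurs and the two runs coincide entirely. This proves \eqref{eq:correct}. It also shows that \eqref{eq:bob} and \eqref{eq:alice} need only be proved for the ideal run conditioned on $\mathcal E$, which we consider from now on.

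\subsection{Privacy of Bob's Choice}

Bob's messages are determined by the histories and the placement, through a function that does not involve $B$. Conditioned on $\mathcal E$, the histories are still independent of $(B,X^n)$.

The law of the erasure pattern is invariant under permutations of the positions, and so is the event that the lists exist. Hence the concatenation of the two lists is uniform over all sequences of $n_1+n_0$ distinct positions. It is independent of $B$, $X^n$, and the histories. Given $B$ and the histories, the placement arises from this sequence through a fixed bijection between its entries and the sites. The placement is therefore a uniformly random injection from the sites into $[1:n]$, whatever the values of $B$ and $X^n$.

Thus the histories and the placement are jointly independent of $B$, $X^n$, and Alice's strings and randomness. Alice's view is a function of all these variables except $B$, so it is independent of $B$. This proves \eqref{eq:bob}.

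\subsection{Privacy of the Other String}

Let $\Theta$ consist of $B$, Bob's randomness, all channel outputs, all histories, $S_B$, and the leader noise of each unopened void block of side $B$. The event $\mathcal E$ and the placement are determined by $\Theta$.

\begin{lemma}\label{lem:uniform}
Given any value of $\Theta$ in $\mathcal E$, the vector $S_{\bar B}$ is uniform on a set of size at least $m^{TJ(k-\nu-\delta)}$.
\end{lemma}
\begin{IEEEproof}
The inputs are independent and uniform. So the symbols $\tilde Y_i$ at unerased positions and the inputs at erased positions are independent, uniform, and independent of all noise symbols and states. Given the outputs and the histories, knowing $S_B$ is equivalent to knowing the leader noise of each non-void block of side $B$. By Proposition~\ref{prop:posterior}, the following symbols are therefore independent and uniform given $\Theta$:
\begin{itemize}
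\item the inputs at erased positions;
\item the leader noise of each opened block of side $B$.
\end{itemize}
Given $\Theta$, the leader noise of such a block and the input at its slot determine each other. Either one determines all inputs of that block. The inputs of all other blocks of side $B$ are determined by $\Theta$.

Call an item of side $\bar B$ \emph{free} if it is not a slot. A free item either lies at an erased position or is glued to a slot of side $B$. Distinct slots belong to distinct opened blocks. Hence the inputs at all free items are independent and uniform given $\Theta$. Let $\Xi_t$ denote those of stage $t$.

Next consider a slot of side $\bar B$ in stage $t$. It is glued to a head of side $B$ in stage $t+1$. If the block of that head is unopened, its input is determined by $\Theta$. If the block is opened, its input is determined by $\Theta$ and the input at the slot of that block. The latter slot is glued to a head of side $\bar B$ in stage $t+2$, which is free. In both cases, the input at the original slot is a function of $\Theta$ and $\Xi_{t+1},\ldots,\Xi_T$.

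Fix $t$ and condition on $\Theta,\Xi_{t+1},\ldots,\Xi_T$. This fixes all inputs of side $\bar B$ in later stages, as well as the inputs at its slots in stage $t$. The symbols $\Xi_t$ remain independent and uniform. Consider a block of side $\bar B$ in stage $t$, and recall that its queries form a spanning tree.
\begin{itemize}
\item If the block is unopened, all its items are free. The queried input differences, together with the input at the leader, are a bijective function of its inputs.
\item If the block is opened, exactly one item is not free, and the input there is fixed. The queried input differences are a bijective function of the other inputs.
\end{itemize}
Apart from zeros in known places, the stage-$t$ part of $S_{\bar B}$ consists of the queried differences and the leader inputs of the non-void blocks. Non-void blocks are unopened. These symbols are therefore independent and uniform, conditionally on $\Theta$ and on the parts of $S_{\bar B}$ from later stages.

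Applying this for $t=T,\ldots,1$ shows that all these symbols are jointly uniform given $\Theta$. Each cell contributes $k$ symbols minus its number of void blocks. On $\mathcal E$, the total is at least $TJ(k-\nu-\delta)$.
\end{IEEEproof}

We use the leftover hash lemma in the following form~\cite[Ch.~7]{TW}. Suppose that, given each value of some side information, $S$ is uniform on a set of size at least $2^\mu$. Let $\Phi$ be any $\kappa$-bit variable, and let $F$ be a universal hash with $\ell$ output bits that is independent of all these variables. Then $F(S)$ is within total variation distance $2^{(\ell+\kappa-\mu)/2}$ of being uniform and independent of the side information, $\Phi$, and $F$.

Take $S=S_{\bar B}$. As side information take $\Theta$, $K_B$, and the hash functions of step 3. The last two are independent of $(\Theta,S_{\bar B})$, so Lemma~\ref{lem:uniform} applies. Let $\Phi$ consist of the hash values sent for side $\bar B$, which have $\kappa$ bits in total. By \eqref{eq:ell}, the distance is at most $2^{-\delta J/2}$.

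Bob's view is a function of the side information, $\Phi$, $F$, and $K_{\bar B}\oplus F(S_{\bar B})$. The string $K_{\bar B}$ is independent of the side information, $\Phi$, $F$, and $S_{\bar B}$. This proves \eqref{eq:alice}.

\subsection{The Rate}

By \eqref{eq:entropy} and \eqref{eq:ell}, the terms involving $\nu$ cancel, and
\begin{align}
\lim_{n\to\infty}\frac{\ell}{TkJ}=\log m-H(Z|V)-O(\delta)=C_0-O(\delta).
\end{align}
By \eqref{eq:J},
\begin{align}
\lim_{n\to\infty}\frac{TkJ}{n}=(1-\delta)\min\left\{1-p,\frac{p}{1-2\frac{T-1}{T}\frac ak}\right\}.
\end{align}
Let $\delta\to0$, then $T\to\infty$, and finally let $a/k$ tend to $\xi(W_0)\geq x$. This yields \eqref{eq:main}.

\section{Proof of Theorem~\ref{thm:binary}}\label{app:binary}

For $q\in[0,1]$ and $j\geq0$, put
\begin{align}
\sigma_j=q^{2^j}+\bar q^{\,2^j},\qquad\eta_j(q)=\frac{2(q\bar q)^{2^j}}{\sigma_j^2}\leq\frac12.
\end{align}
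Since $\sigma_0=1$ and $1-\eta_i(q)=\sigma_{i+1}/\sigma_i^2$, the $j$-th term of \eqref{eq:xq} equals
\begin{align}
\tau_j(q)=2^{-j-1}\eta_j(q)\prod_{i<j}(1-\eta_i(q)).
\end{align}
The numbers $\eta_j\prod_{i<j}(1-\eta_i)$ sum to at most one, and $\eta_0\leq\frac12$. Hence $x(q)\leq\frac12\eta_0+\frac14(1-\eta_0)\leq\frac38$, and $x<\frac12$.

There is nothing more to prove if $x=0$. Otherwise fix $0<x'<x$, and choose $d$ such that
\begin{align}
x'<\sum_{j<d}\mathbb E[\tau_j(q_V)].\label{eq:depth}
\end{align}
For large $k$, let $a=\lfloor x'k\rfloor$ and use the following rule.

If some state occurs at more heads than non-heads, stop. Since $x'<\frac12$, this has probability $o(1)$. Otherwise treat each state $v$ separately. Call a block \emph{pure} if all its offsets are zero. At level $0$, pair each head with a non-head of the same state, and pair the remaining non-heads with each other, leaving at most one unpaired. At level $j\in[1:d-1]$, form as many disjoint pairs as possible from the pure blocks of size $2^j$. At each level, query the leaders of each pair.

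By Proposition~\ref{prop:posterior}, the pure blocks of size $2^j$ and state $v$ have independent leader noise, equal to $1$ with probability $q_v^{2^j}/(q_v^{2^j}+\bar q_v^{\,2^j})$. A query at level $j$ therefore has answer $1$ with conditional probability $\eta_j(q_v)$. If the answer is $0$, the merged block is pure. If it is $1$, half of the offsets in the merged block are $0$ and half are $1$. That block is never queried again, and it is void by \eqref{eq:posterior}. Every merged block contains a non-head.

By induction on $j$, the expected number of pure blocks of size $2^j$ and state $v$ that enter level $j$ is
\begin{align}
kP_V(v)\,2^{-j}\prod_{i<j}(1-\eta_i(q_v))+o(k).
\end{align}
So level $j$ creates $kP_V(v)\tau_j(q_v)+o(k)$ void blocks of state $v$ in expectation. By \eqref{eq:depth}, the rule is admissible for large $k$. Thus $\xi(W_0)\geq x'$. Letting $x'\to x$ and applying Theorem~\ref{thm:main} completes the proof.

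\section{Proof of Theorem~\ref{thm:group}}\label{app:group}

For a state $v$, the probability that $m$ independent noise symbols take every value in $G$ exactly once is
\begin{align}
\eta(v)=m!\prod_{z\in G}P_{Z|V}(z|v)<1.
\end{align}
Thus $x=\mathbb E[\eta(V)]/m<\frac12$. Assume $x>0$, fix $0<x'<x$, and let $a=\lfloor x'k\rfloor$.

With probability $1-o(1)$, at least half of the items of each state are non-heads. If this fails, the rule stops. Otherwise it divides the items of each state into $m$-tuples that each contain a non-head, leaving fewer than $m$ items over. It then merges each tuple into one block by $m-1$ queries.

If the offsets $d_i$ of such a block are distinct, then $u+d_i$ runs through $G$ for every $u$. The product in \eqref{eq:posterior} then does not depend on $u$, so the block is void. For a tuple of state $v$ this has probability $\eta(v)$. The expected number of void blocks containing a non-head is therefore at least $kx-o(k)$, which exceeds $a$ for large $k$. Hence $\xi(W_0)\geq x'$. Letting $x'\to x$ and applying Theorem~\ref{thm:main} completes the proof.

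\begin{thebibliography}{16}

\bibitem{Rabin}
M.~O. Rabin, ``How to exchange secrets with oblivious transfer,'' Aiken Computation Laboratory, Harvard University, Tech. Rep. TR-81, 1981.

\bibitem{EGL}
S.~Even, O.~Goldreich, and A.~Lempel, ``A randomized protocol for signing contracts,'' \emph{Commun. ACM}, vol.~28, no.~6, pp. 637--647, 1985.

\bibitem{Kilian}
J.~Kilian, ``Founding cryptography on oblivious transfer,'' in \emph{Proc. ACM Symp. Theory Comput. (STOC)}, 1988, pp. 20--31.

\bibitem{CK}
C.~Cr\'epeau and J.~Kilian, ``Achieving oblivious transfer using weakened security assumptions,'' in \emph{Proc. Symp. Found. Comput. Sci. (FOCS)}, 1988, pp. 42--52.

\bibitem{NW}
A.~C.~A. Nascimento and A.~Winter, ``On the oblivious-transfer capacity of noisy resources,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, pp. 2572--2581, 2008.

\bibitem{AC}
R.~Ahlswede and I.~Csisz\'ar, ``On oblivious transfer capacity,'' in \emph{Information Theory, Combinatorics, and Search Theory}, LNCS vol.~7777. Springer, 2013, pp. 145--166.

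\bibitem{RP}
K.~S. Rao and V.~M. Prabhakaran, ``A new upperbound for the oblivious transfer capacity of discrete memoryless channels,'' in \emph{Proc. IEEE Inf. Theory Workshop (ITW)}, 2014, pp. 35--39.

\bibitem{Pinto}
A.~C.~B. Pinto, R.~Dowsley, K.~Morozov, and A.~C.~A. Nascimento, ``Achieving oblivious transfer capacity of generalized erasure channels in the malicious model,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.

\bibitem{DN}
R.~Dowsley and A.~C.~A. Nascimento, ``On the oblivious transfer capacity of generalized erasure channels against malicious adversaries,'' \emph{arXiv:1410.2862}, 2014.

\bibitem{SWY}
S.~Suda, S.~Watanabe, and H.~Yamaguchi, ``An improved lower bound on oblivious transfer capacity via interactive erasure emulation,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory (ISIT)}, 2024, pp. 1872--1877.

\bibitem{SW}
S.~Suda and S.~Watanabe, ``An improved lower bound on oblivious transfer capacity using polarization and interaction,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory (ISIT)}, 2025.

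\bibitem{KW}
S.~Koyama and S.~Watanabe, ``A new lower bound on oblivious transfer capacity via reverse reconciliation,'' \emph{arXiv:2612.46743}.

\bibitem{vN}
J.~von Neumann, ``Various techniques used in connection with random digits,'' \emph{Nat. Bur. Standards Appl. Math. Ser.}, vol.~12, pp. 36--38, 1951.

\bibitem{HS}
W.~Hoeffding and G.~Simons, ``Unbiased coin tossing with a biased coin,'' \emph{Ann. Math. Statist.}, vol.~41, no.~2, pp. 341--352, 1970.

\bibitem{SlW}
D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp. 471--480, 1973.

\bibitem{TW}
H.~Tyagi and S.~Watanabe, \emph{Information-theoretic Cryptography}. Cambridge University Press, 2023.

\end{thebibliography}

\end{document}
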